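\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\B}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\catD}{\mathbf{D}}
\newcommand{\catT}{\mathbf{T}}
\newcommand{\RigDA}{\mathbf{RigDA}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\ra}{\rightarrow}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\et}{\textnormal{\'et}}
\newcommand{\Frobet}{\textnormal{Frob\'et}}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Gal}{Gal}
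\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}
\title{The Berkovich realization via coinduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vezzani's theorem identifying the maximal Artin
quotient of an effective rigid analytic motive with its Berkovich
realization. It rests on the observation that singular cochains on Berkovich
spaces resolve coinduced Galois modules in the \'etale topology.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Motives are usually studied through their realizations, and the most
elementary realizations come from topology. Over the complex numbers, one
takes singular chains on the space of complex points (see \cite{dug-isa}).
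Over a complete, non-trivially valued non-archimedean field $K$, the natural
substitute for this space is the Berkovich space $|X_C|$, where $C$ is the
completion of a separable closure of $K$. Its cohomology is much smaller than
\'etale cohomology: for algebraic varieties over a local field, Berkovich
\cite{berk-tate} showed that it is the part of weight zero.

Vezzani \cite{vezz} explained this fact inside Ayoub's category
$\RigDA^{\eff}_{\et}(K,\Lambda)$ of effective rigid analytic motives
\cite{ayoub-rig}. The goal of this article is to give a simpler proof of his
theorem. The realization in question is the following (see Theorem \ref{real}
and Proposition \ref{allX}).

\begin{thm}\label{realin}
Let $\Lambda$ be a $\Q$-algebra. Singular chains define a triangulated functor
commuting with sums
$$\LL B^*\colon\RigDA^{\eff}_{\et}(K,\Lambda)\ra\catD(\Lambda),\qquad
\LL B^*\Lambda(X)\cong C_*(|X_C|,\Lambda).$$
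The formula holds naturally for all smooth rigid analytic varieties $X$ that
are taut (the usual condition for attaching a Berkovich space to $X$).
\end{thm}

Complexes of continuous representations of $G=\Gal(K^{\sep}/K)$ give rise to
motives, which are known as Artin motives. The main theorem
\cite[Theorems 1.2, 3.10 and 3.11]{vezz} reads as follows (see Theorems
\ref{main} and \ref{adj}).

\begin{thm}\label{mainin}
Let $\Lambda$ be a $\Q$-algebra and $M$ an object of
$\RigDA^{\eff}_{\et}(K,\Lambda)$. The complex $\LL B^*M$, with its Galois
action, lifts functorially to a complex of continuous representations of $G$,
and so defines an Artin motive $\omega_0M$. There is a natural map
$$M\ra\omega_0M$$
through which every map from $M$ to an Artin motive factors uniquely. For $K$
perfect, this also holds in $\RigDA^{\eff}_{\Frobet}(K,\Lambda)$.
\end{thm}

The only earlier proof that we know is the one in \cite{vezz}. (The algebraic
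analogue of $\omega_0$ is in \cite{ayoub-bv}; for other links between motives
and Berkovich spaces see \cite{mol-vol,scholze}.) That proof first builds the
Galois-equivariant functor as a homotopy limit over finite extensions of $K$.
It computes this limit with Berkovich's theorems on the finiteness of
cohomology and on its stabilization under field extensions. It then checks the
adjunction on compact generators, by Galois descent and a comparison between
\'etale, sheaf and singular cohomology.

We work with right adjoints instead. The right adjoint of $\LL B^*$ sends a
complex $V$ to the presheaf $\mcS(V)$ of singular cochains of $|X_C|$ with
values in $V$. In topology, singular cochains resolve the constant sheaf. Here,
by the same argument, they resolve the Artin motive of the coinduced
representation:
\begin{equation}\label{key}
\LL\iota^*\Coind(V)\cong\mcS(V).
\end{equation}
By averaging over $G$, every representation is a natural retract of a
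coinduced one. Formula \eqref{key} then shows at once that the functor
$\LL\iota^*$ from representations to motives is fully faithful, that it has a
left adjoint, and that this adjoint lifts $\LL B^*$.

This argument needs no finiteness or stabilization theorem, no compact
generation and no comparison theorem for \'etale cohomology. The continuity of
the Galois action on homology is a consequence of it. The one deep input is
Berkovich's local contractibility theorem, on which \cite{vezz} also relies.
The individual techniques are classical. Our descent argument is the usual one
by proper base change \cite[Section 5.3]{hodge3}; it reproves that rational
\'etale cohomology is topological (cf.\ \cite{dJ-vdP}). The link between local
contractibility and a left adjoint to the constant sheaf functor is familiar
in topology \cite[Appendix A]{HA}.

Section \ref{sreal} constructs the realization from its values on affinoids,
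and Section \ref{sartin} proves Theorem \ref{mainin}. The two remaining
sections are not used in that proof. Section \ref{sfin} checks that our functor
is the one defined in \cite{vezz}. Section \ref{sglue} extends the formula of
Theorem \ref{realin} beyond affinoids, including the smooth varieties to which
Berkovich's theorem does not directly apply.

\section{The Berkovich realization and its right adjoint}\label{sreal}

The following hypotheses are in force throughout.

\begin{assu}
The field $K$ is complete for a non-trivial non-archimedean absolute value,
and $\Lambda$ is a $\Q$-algebra. We put $G=\Gal(K^{\sep}/K)$ and write $C$ for
the completion of $K^{\sep}$, which is algebraically closed. The letter $F$
stands for the completion of a Galois extension of $K$ inside $K^{\sep}$, with
group $G/N$.
\end{assu}

The reader may take $F=C$ until Section \ref{sfin}. We drop the index $F$ from
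our functors in this case.

We write $|X|$ for the Berkovich space of a rigid analytic variety $X$ and
$\mcH(x)$ for the completed residue field at $x\in|X|$. If $X$ is affinoid, then
$|X_F|$ is compact Hausdorff and equals $|X_C|/N$
\cite[Theorem 1.2.1 and Corollary 1.3.6]{berkovich}. As $L\subset F$ runs over
the finite Galois extensions of $K$, the union of the rings $\mcO(X_L)$ is dense
in $\mcO(X_F)$. Hence $|X_F|=\varprojlim|X_L|$, and each point of $|X_F|$ has a
basis of neighborhoods made of preimages of rational subdomains of the $X_L$.

We call a space \emph{locally contractible} if each neighborhood $W$ of a point
contains a neighborhood whose inclusion in $W$ is null-homotopic. For a compact
Hausdorff space $T$ with this property, $\RR\Gamma(T,\Q)$ is quasi-isomorphic to
the singular cochain complex, functorially in $T$
\cite[Section III.1]{bredon}.

\begin{thm}[{Berkovich \cite[Theorem 9.1]{berk-contr}}]\label{lc}
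Let $Y$ be a smooth affinoid variety over a complete, non-trivially valued
non-archimedean field, or a quasi-compact open subvariety of one. Then $|Y|$ is
locally contractible.
\end{thm}

Berkovich's hypothesis is that $Y$ be locally isomorphic to a strictly analytic
domain in a smooth space without boundary. Smooth affinoids satisfy it by
Elkik's algebraization theorem (see \cite{elkik} and
\cite[Section 9]{berk-contr}).

We now recall the categories of motives. All derived categories are unbounded
and are viewed as $\Lambda$-linear stable $\infty$-categories.

\begin{dfn}\label{mot}
Let $\mcF$ be a complex of presheaves of $\Lambda$-modules on smooth affinoid
$K$-varieties, and let $\B^1=\Spa K\langle T\rangle$. We say that $\mcF$ is
\emph{local} if the maps
$$\mcF(X)\ra\RR\Gamma_{\et}(X,\mcF)\qquad\text{and}\qquad
\mcF(X)\ra\mcF(X\times\B^1)$$
are quasi-isomorphisms for all $X$. Local complexes form the full subcategory
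$\RigDA^{\eff}_{\et}(K,\Lambda)$ of the derived category of presheaves. For $K$
perfect, one obtains $\RigDA^{\eff}_{\Frobet}(K,\Lambda)$ by also requiring
that relative Frobenius maps induce quasi-isomorphisms (see
\cite[Section 2]{vezz-DADM} and \cite[Section 6]{vezz-fw}). We write $\catT$ for
either category, and understand ``local'' accordingly.
\end{dfn}

The category $\catT$ is presentable. Its inclusion has a left adjoint, the
localization, which inverts the maps inducing isomorphisms on \'etale cohomology
sheaves. The motive $\Lambda(X)$ of a smooth variety is the localization of the
free presheaf on $X$.

\begin{rmk}\label{cech}
Suppose that $\mcF$ lies in non-negative cohomological degrees. Then the first
condition of Definition \ref{mot} follows from \v{C}ech descent: it is enough
that $\mcF$ turn finite disjoint unions into products, and that
$\mcF(X)\cong\Tot\mcF(U_\bullet)$ for the \v{C}ech nerve $U_\bullet$ of each
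\'etale surjection of affinoids $U\ra X$. This is the standard fact that
truncated sheaves are hypercomplete \cite[Lemma 6.5.2.9]{HTT}.
\end{rmk}

\begin{dfn}
For a complex of $\Lambda$-modules $V$, let $\mcS_F(V)$ be the complex of
presheaves of singular cochains
$$X\mapsto\Hom^\bullet_\Q(C_*(|X_F|,\Q),V)
=\Hom^\bullet_\Lambda(C_*(|X_F|,\Lambda),V).$$
\end{dfn}

\begin{prop}\label{local}
The complex $\mcS_F(V)$ is local.
\end{prop}

\begin{proof}
Being local depends only on the underlying complex of presheaves of
$\Q$-vector spaces, and is stable under shifts, products and retracts. In
$\catD(\Q)$ we have $V\cong\prod_nH^n(V)[-n]$, and a vector space is a retract of
its double dual, which is a product of copies of $\Q$. So we may take
$V=\Lambda=\Q$.

For descent we apply Remark \ref{cech}. The condition on disjoint unions is
clear. Let $U\ra X$ be an \'etale surjection of smooth affinoids, and let
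$p_n\colon|(U_n)_F|\ra|X_F|$ be the maps induced by its \v{C}ech nerve. The
fiber of $U_F$ at a point $x\in|X_F|$ is given by a non-zero finite \'etale
$\mcH(x)$-algebra $E$. This algebra corresponds to a non-empty finite set $S$
with an action of a finite Galois group $\Gamma$, and
$$p_n^{-1}(x)=\Spec E^{\otimes(n+1)}=S^{n+1}/\Gamma.$$
By proper base change for compact Hausdorff spaces, we have
$\RR p_{n*}\Q=p_{n*}\Q$, and the stalk at $x$ of the complex
\begin{equation}\label{res}
0\ra\Q\ra p_{0*}\Q\ra p_{1*}\Q\ra\cdots
\end{equation}
is the $\Gamma$-invariant part of
$0\ra\Q\ra\Map(S,\Q)\ra\Map(S^2,\Q)\ra\cdots$. The latter complex is exact
because $S\neq\emptyset$, and taking $\Gamma$-invariants is exact over $\Q$.
Hence \eqref{res} is exact, and
$$\RR\Gamma(|X_F|,\Q)\cong\Tot\RR\Gamma(|(U_\bullet)_F|,\Q).$$
By Theorem \ref{lc}, the same formula holds for singular cochains.

For the disc we use Berkovich's homotopy \cite[Section 6.1]{berkovich}. Put
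$R=\mcO(X_F)$. For $f=\sum a_iT^i\in R\langle T\rangle$, write
$f(T+Z)=\sum f_iZ^i$ with $f_i\in R\langle T\rangle$. Given
$y\in|(X\times\B^1)_F|$ and $t\in[0,1]$, the Gauss seminorm of radius $t$ on
$\mcH(y)\langle Z\rangle$ defines a point $y_t$ by
$$|f(y_t)|=\max_i|f_i(y)|\,t^i.$$
It depends continuously on $(y,t)$ because $f_i\to0$, and $y_0=y$. The Gauss
norm of radius $1$ is invariant under translation by $T(y)$, so
$|f(y_1)|=\max_i|a_i(x)|$, where $x$ is the image of $y$ in $|X_F|$. This last
formula defines a continuous section of the projection
$|(X\times\B^1)_F|\ra|X_F|$, which is therefore a homotopy inverse to it.

Finally, a relative Frobenius map is finite, radicial and surjective, and
remains so over $F$. It induces a continuous bijection of compact Hausdorff
spaces, that is, a homeomorphism.
\end{proof}

\begin{thm}\label{real}
The functor $\mcS_F\colon\catD(\Lambda)\ra\catT$ has a left adjoint $\LL B_F^*$,
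and $\LL B_F^*\Lambda(X)\cong C_*(|X_F|,\Lambda)$ naturally in the smooth
affinoid $X$.
\end{thm}

\begin{proof}
Extend $X\mapsto C_*(|X_F|,\Lambda)$ by colimits to the derived category of
presheaves. The right adjoint of this extension is $\mcS_F$, which takes values
in $\catT$ by Proposition \ref{local}. So the extension factors through the
localization.
\end{proof}

The action of $G$ on the spaces $|X_F|$ makes it act, as an abstract group, on
the functors $\mcS_F$ and $\LL B_F^*$.

\begin{rmk}
The realization is stated in \cite[Proposition 2.13 and Theorem 2.16]{vezz} for
spaces and for arbitrary coefficient rings. \'Etale descent fails in that
generality, by the following example (cf.\ \cite{ste-vol}). Take $K=C$, a prime
$\ell$ invertible in $K$, and $X=\Spa K\langle T^{\pm1}\rangle$, so that $|X|$ is
contractible. The \v{C}ech nerve of the cover $T\mapsto T^\ell$ has terms
$X\times\mu_\ell^n$. Its singular chains with coefficients in a ring $R$ compute
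the group homology of $\mu_\ell$, which is $R/\ell$ in degree $1$. The statement
of the main theorem of \cite{vezz} is not affected, since it assumes rational
coefficients.
\end{rmk}

\section{Coinduction and the maximal Artin quotient}\label{sartin}

We identify \'etale sheaves of $\Lambda$-modules on $\Spa K$ with continuous
representations of $G$ on discrete $\Lambda$-modules, and write
$\catD_{\et}(K,\Lambda)$ for their derived category. The inclusion $\iota$ of
finite \'etale $K$-varieties into smooth affinoids induces an adjunction
$$\LL\iota^*\colon\catD_{\et}(K,\Lambda)\rightleftarrows\catT\,:\!\RR\iota_*$$
in which $\RR\iota_*$ restricts a local complex to finite \'etale varieties.

The left adjoint is explicit too. Let $X$ be a smooth affinoid. The connected
components of $|X_C|$ are open and finite in number, so they come from some
$|X_L|$ with $L/K$ finite Galois. Thus $\pi_0|X_C|$ is a finite continuous
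$G$-set. By Galois descent, the corresponding finite \'etale variety is initial
among those receiving a map from $X$. Therefore the presheaf inverse image is
exact, and $\LL\iota^*A$ is the localization of the complex of presheaves
\begin{equation}\label{iota}
\iota^*A\colon X\mapsto\Map_G(\pi_0|X_C|,A).
\end{equation}

\begin{dfn}
An \emph{Artin motive} is an object of $\catT$ isomorphic to some
$\LL\iota^*A$.
\end{dfn}

Let $u\colon\catD_{\et}(K,\Lambda)\ra\catD(\Lambda)$ be the forgetful functor.
Theorem \ref{mainin} is the conjunction of the next two statements.

\begin{thm}\label{adj}
The functor $\LL\iota^*$ is fully faithful and has a left adjoint $\LL B_G^*$.
There is a $G$-equivariant isomorphism of functors
$u\circ\LL B_G^*\cong\LL B^*$.
\end{thm}

\begin{thm}\label{main}
Put $\omega_0=\LL\iota^*\circ\LL B_G^*$. For every $M$ in $\catT$, each map from
$M$ to an Artin motive factors uniquely through the unit $M\ra\omega_0M$.
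\end{thm}

\begin{proof}[Proof of Theorem \ref{main}, granting Theorem \ref{adj}]
Full faithfulness and adjunction give
$\Hom(\omega_0M,\LL\iota^*A)\cong\Hom(\LL B_G^*M,A)\cong\Hom(M,\LL\iota^*A)$.
\end{proof}

It remains to establish formula \eqref{key} and to deduce Theorem \ref{adj}.

\begin{dfn}
For a $\Lambda$-module $V$, let $\Coind_F(V)$ be the module of locally constant
functions $G/N\ra V$, with $G$ acting by right translation. This functor is
exact, and we apply it termwise to complexes. For $F=C$ it gives the right
adjoint $\Coind$ of $u$.
\end{dfn}

Sending a function $\phi$ to $x\mapsto(g\mapsto\phi(gx))$ identifies
$\Map(\pi_0|X_C|/N,V)$ with $\Map_G(\pi_0|X_C|,\Coind_FV)$. Since
$|X_C|/N=|X_F|$ is locally contractible, \eqref{iota} becomes
$$(\iota^*\Coind_FV)(X)=\Map(\pi_0|X_F|,V)=\Hom_\Q(H_0(|X_F|,\Q),V).$$
The augmentation $C_*\ra H_0$ thus defines an injection of complexes of
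presheaves
$$\epsilon_F\colon\iota^*\Coind_F(V)\ra\mcS_F(V).$$
It is natural in $V$ and $F$. By the formula for the identification, it carries
left translation by an element of $G$ to the map induced by the action of that
element on $|X_F|$.

\begin{prop}\label{poincare}
For every complex $V$, the map $\epsilon_F$ is an isomorphism on \'etale
cohomology sheaves. It therefore induces
$\LL\iota^*\circ\Coind_F\cong\mcS_F$.
\end{prop}

\begin{proof}
As $\Q$ is a field, the $i$-th cohomology presheaf of the cokernel of
$\epsilon_F$ is
$$X\mapsto\prod_{n>0}\Hom_\Q\bigl(H_n(|X_F|,\Q),H^{i-n}(V)\bigr).$$
So it suffices to find, for each smooth affinoid $X$, an \'etale cover
$\{U_j\ra X\}$ such that the maps $|(U_j)_F|\ra|X_F|$ are zero on $H_n$ for all
$n>0$.

By Theorem \ref{lc}, each point of $|X_F|$ has a neighborhood whose inclusion in
$|X_F|$ is null-homotopic. We may shrink it to the preimage of a rational
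subdomain of some $X_L$. By compactness, we obtain a single finite Galois
extension $L\subset F$ of $K$ and a finite cover of $X_L$ by rational subdomains
$U_j$ whose preimages $W_j\subset|X_F|$ have null-homotopic inclusions. Viewed as
$K$-varieties, the $U_j$ form an \'etale cover of $X$. Moreover
$$(U_j)_F=\bigsqcup_{\tau\in\Hom_K(L,F)}U_j\times_{L,\tau}F,$$
and the space of each summand maps onto a $G$-translate of $W_j$. Each summand
thus maps null-homotopically to $|X_F|$, as required.

The last assertion follows because $\mcS_F(V)$ is local (Proposition
\ref{local}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{adj}]
For a continuous representation $A$, the unit $A\ra\Coind(uA)$ sends $a$ to the
function $g\mapsto ga$. It has the natural $G$-equivariant retraction
$$f\mapsto\int_Gg^{-1}f(g)\,dg,$$
where $dg$ is the Haar measure of mass $1$. The integrand is locally constant,
so the integral is a finite sum with rational weights. Applying this termwise,
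we see that the identity functor of $\catD_{\et}(K,\Lambda)$ is a retract of
$\Coind\circ u$. Consequently, the natural maps
$$A\ra\RR\iota_*\LL\iota^*A\qquad\text{and}\qquad
\LL\iota^*\prod_iA_i\ra\prod_i\LL\iota^*A_i$$
are invertible in general if they are so for $A=\Coind V$ and $A_i=\Coind V_i$.

In that case we use Proposition \ref{poincare}. The first map, evaluated on a
finite \'etale variety $X$, is $\epsilon(X)$. It is a quasi-isomorphism because
$|X_C|$ is a finite discrete set. The second map is invertible because both
$\Coind$ and $\LL\iota^*\circ\Coind\cong\mcS$ are right adjoints, and so preserve
products.

Hence $\LL\iota^*$ is fully faithful and, being exact, preserves all limits. It
also preserves colimits, so it has a left adjoint $\LL B_G^*$ by the adjoint
functor theorem \cite[Corollary 5.5.2.9]{HTT}. Passing to left adjoints in the
$G$-equivariant isomorphism $\LL\iota^*\circ\Coind\cong\mcS$ gives
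$u\circ\LL B_G^*\cong\LL B^*$.
\end{proof}

\begin{rmk}
Finiteness now comes for free. Since $\LL\iota^*$ commutes with sums,
$\LL B_G^*$ preserves compact objects. For $\Lambda=\Q$ and $M$ compact, the
total homology of $\LL B^*M$ is therefore finite-dimensional, and $G$ acts on it
through a finite quotient.
\end{rmk}

\section{Compatibility with finite Galois extensions}\label{sfin}

In \cite[Definition 3.3 and Proposition 3.8]{vezz}, the enriched realization
$\LL B^*_{\Gal(K)}$ is defined by extending the right-hand side of the formula
below by colimits. Such an extension is determined by its restriction to smooth
affinoids. The next statement thus identifies it with $\LL B_G^*$.

\begin{prop}
For smooth affinoids $X$ there is a natural isomorphism in
$\catD_{\et}(K,\Lambda)$
$$\LL B_G^*\Lambda(X)\cong\holim_FC_*(|X_F|,\Lambda),$$
where $F$ runs over the finite Galois extensions of $K$ in $K^{\sep}$.
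\end{prop}

\begin{proof}
The left adjoint of $\Coind_F$ is the exact functor of coinvariants
$A\mapsto A_N$. Passing to left adjoints in Proposition \ref{poincare} gives
$(\LL B_G^*M)_N\cong\LL B_F^*M$. The maps $\epsilon_F$ are compatible with all
$K$-embeddings between the fields $F$, including automorphisms. So this is an
isomorphism of inverse systems in $\catD_{\et}(K,\Lambda)$.

It remains to see that $A\ra\holim_NA_N$ is invertible for every $A$. The
functors $(-)^H=\RR\Hom(\Lambda[G/H],-)$, for $H\subset G$ open, commute with
homotopy limits and jointly detect isomorphisms. We conclude because
$A^H\ra(A_N)^H$ is invertible once $N\subset H$.
\end{proof}

\section{Compatibility with gluing}\label{sglue}

Taut rigid analytic varieties are those corresponding to Hausdorff strictly
analytic Berkovich spaces \cite[Proposition 8.3.1]{huber}. They are
quasi-separated, and they include all quasi-compact quasi-separated varieties.
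If $X$ is smooth and taut, then $\Lambda(X)$ is the colimit of the motives of the
smooth affinoids mapping to $X$. This yields a natural $G$-equivariant map
$$c_X\colon\LL B^*\Lambda(X)\ra C_*(|X_C|,\Lambda).$$
The following statement completes the proof of Theorem \ref{realin}.

\begin{prop}\label{allX}
The map $c_X$ is invertible for every smooth taut variety $X$.
\end{prop}

We deduce it from a Mayer--Vietoris property.

\begin{prop}\label{MV}
Let $Y$ be a smooth quasi-compact quasi-separated variety over $C$, covered by
quasi-compact opens $Y'$ and $Y''$. With rational coefficients, the sequence
$$C_*(|Y'\cap Y''|)\ra C_*(|Y'|)\oplus C_*(|Y''|)\ra C_*(|Y|)$$
is a cofiber sequence.
\end{prop}

\begin{proof}[Proof of Proposition \ref{allX}, granting Proposition \ref{MV}]
Each point of $|X|$ has a neighborhood which is a finite union of affinoids, so
each compact subset of $|X_C|$ lies in $|Z_C|$ for some quasi-compact open
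$Z\subset X$. Thus $c_X$ is the filtered colimit of the maps $c_Z$, and we may
assume $X$ quasi-compact. The source of $c_X$ satisfies Mayer--Vietoris by
descent, and the target does by Proposition \ref{MV}. Starting from Theorem
\ref{real}, we conclude by induction on the number of affinoids covering $X$,
first for separated $X$ and then in general.
\end{proof}

\begin{proof}[Proof of Proposition \ref{MV}]
Sheaf cohomology satisfies Mayer--Vietoris for a cover by two closed subsets. By
duality, the claim holds whenever the four spaces are locally contractible. This
settles every case in which $Y$ satisfies Berkovich's hypothesis. But affinoid
charts need not be neighborhoods in $|Y|$, so a general $Y$ requires two more
steps.

\emph{Small fields.} We first replace $C$ by a complete, non-trivially valued,
algebraically closed subfield $k$ having a countable dense subset. Call such a
subfield small. Affinoids over $k$ have metrizable spaces. Hence so does $Y$, as
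$|Y|$ is compact Hausdorff and is a finite union of such spaces. We use three
classical facts on compact metrizable spaces \cite[Chapters IV and V]{borsuk}:
\begin{itemize}
\item a finite-dimensional locally contractible one is an absolute neighborhood
retract (ANR);
\item a union of two closed ANRs meeting in an ANR is an ANR;
\item an ANR is locally contractible.
\end{itemize}
Affinoid spaces have finite topological dimension
\cite[Theorem 3.2.6]{berkovich}. So by Theorem \ref{lc}, quasi-compact opens in
smooth affinoids give ANRs. By induction on the number of charts, so do all
quasi-compact opens of $Y$. The four spaces are then locally contractible, and
the claim holds over $k$.

\emph{Passage to $C$.} We follow Poineau's method \cite{poineau}. Every countable
subset of $C$ lies in a small subfield, and hence so does every countable family
of small subfields. The varieties $Y$, $Y'$, $Y''$ are described by finitely many
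power series, so they have smooth models over a small field $k_0$. Let $k$ run
over the small fields containing $k_0$, and write $Y_k$ for the model over $k$.

For $x\in|Y_k|$ and a complete extension $k'/k$, the tensor norm on
$\mcH(x)\widehat\otimes_kk'$ is multiplicative. It defines a continuous section
$\sigma_{k'/k}\colon|Y_k|\ra|Y_{k'}|$ of the projection, and these sections are
transitive \cite[Section 3, Corollaires 3.7 and 3.14]{poineau}. They are closed
embeddings and respect $Y'$ and $Y''$. Filtered colimits being exact, it suffices
to show that each singular simplex of $|Y|$ lies in the image of some
$\sigma_{C/k}$. These images are closed and increase with $k$, and a simplex has
a countable dense subset. So it is enough to treat a single point $y$.

Choose an affinoid chart $\Spa R$ of $Y_{k_0}$ containing the image of $y$. Let
$P_n\subset R\otimes_{k_0}C$ be the $C$-span of the monomials of degree at most
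$n$ in a finite set of topological generators of $R$. For $n\geq1$, pick a basis
$(e_{n,i})_i$ of $P_n$ such that
$$\max_i|c_i|\,|e_{n,i}(y)|\leq(1+\tfrac1n)\,|f(y)|\qquad
\text{for all }f=\sum_ic_ie_{n,i}\in P_n.$$
To get one, take a basis of the kernel of $P_n\ra\mcH(y)$ and add lifts of an
almost orthogonal basis of the image \cite[Proposition 2.6.2/3]{BGR}. Choose $k$
such that all the $e_{n,i}$ lie in $R\otimes_{k_0}k$. Let $x$ be the image of $y$
in $|Y_k|$, and put $y'=\sigma_{C/k}(x)$. The definition of the tensor norm gives,
for $f$ as above,
$$|f(y)|\leq|f(y')|\leq\max_i|c_i|\,|e_{n,i}(y)|\leq(1+\tfrac1n)\,|f(y)|.$$
The $P_n$ increase and their union is dense in $R\widehat\otimes_{k_0}C$. Letting
$n$ grow, we get $y=y'$.
\end{proof}

\end{document}
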